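\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\numberwithin{equation}{section}

\title{The fixed point measure of Berg and Dur\'an and partial fractions
for the iterates of $z-1/z$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Berg and Dur\'an found the measure on $[0,1]$ whose moments satisfy
$(m_0+\cdots+m_n)m_n=1$, and they described the zeros, poles and series
expansions of its Mellin and Bernstein transforms. We give a short and
elementary proof of their theorem. A substitution in the partial fraction
decomposition of $1/\psi^{\circ n}$, where $\psi(z)=z-1/z$, gives a finite
version of the expansion, and concavity justifies the passage to the limit.
The existence of the measure is part of the conclusion. We also shorten the
proof of their characterization of Bohr--Mollerup type.
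\end{abstract}

2020 {\it Mathematics Subject Classification}:
primary 44A60; secondary 30D05, 39B12.

Keywords: Hausdorff moment sequence, partial fractions, concave function.

\section{Introduction and main results}

The moments $a_n=\int_0^1t^n\,d\nu(t)$, $n\ge0$, of a finite positive measure
$\nu$ on $[0,1]$ form a Hausdorff moment sequence. They determine $\nu$, by
the Weierstrass approximation theorem. In \cite{bd1} Berg and Dur\'an showed
that the transformation $T((a_n))_n=1/(a_0+\cdots+a_n)$ preserves the class
of non-zero Hausdorff moment sequences. Exactly one positive sequence is
fixed by $T$, namely the one defined recursively by
\begin{equation}\label{eq:fix}
m_0=1,\qquad (m_0+m_1+\cdots+m_n)m_n=1,\quad n\ge1.
\end{equation}
Their paper \cite{bd2} is devoted to the {\it fixed point measure} $\mu$ with
moments $m_n$, and to its {\it Bernstein} and {\it Mellin transforms}
\begin{equation}\label{eq:transforms}
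f(z)=\int_0^1\frac{1-t^z}{1-t}\,d\mu(t),\qquad F(z)=\int_0^1t^z\,d\mu(t),
\end{equation}
which are holomorphic for $\Re z>0$.

Our aim is a simpler proof of the main theorem of \cite{bd2}, stated below as
Theorem \ref{thm:main}. The other theorems from the introduction of that
paper will be proved as well, and we state them first. Throughout,
$$
\psi(z)=z-\frac1z,\qquad \psi(0)=\psi(\infty)=\infty,
$$
and $\psi^{\circ n}$ is the $n$-th iterate of $\psi$, with
$\psi^{\circ0}(z)=z$.

\begin{thm}[\cite{bd2}]\label{thm:ext}
The numbers $m_n$ are the moments of a probability measure $\mu$ on $[0,1]$.
Its transforms $f$ and $F$ have meromorphic continuations to $\mathbb C$,
each with a pole at $-1$ and none in $\Re z>-1$, and
\begin{equation}\label{eq:fe}
f(z+1)F(z)=1,\qquad f(z)=\psi(f(z+1)).
\end{equation}
The integral $\int_0^1t^x\,d\mu(t)$ is finite for $x>-1$ and infinite for
$x=-1$.
\end{thm}

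\begin{thm}[\cite{bd2}]\label{thm:BM}
The restriction of $f$ is the only log-concave function
$u:\left]0,\infty\right[\to\left]0,\infty\right[$ such that $u(1)=1$ and
$u(s)=\psi(u(s+1))$ for $s>0$. Moreover,
\begin{equation}\label{eq:iterate}
f(s)=\lim_{n\to\infty}\psi^{\circ n}\left(\frac1{m_{n-1}}
\left(\frac{m_{n-1}}{m_n}\right)^s\right),\quad 0<s\le1.
\end{equation}
Correspondingly, $F$ is the only positive log-convex function on
$\left]-1,\infty\right[$ with $F(0)=1$ and $1/F(s)=1/F(s+1)-F(s+1)$ for
$s>-1$.
\end{thm}

The main theorem is the following explicit description of $f$, $F$ and $\mu$.

\begin{thm}[{\cite[Theorem 1.4]{bd2}}]\label{thm:main}
All zeros and poles of $f$ are simple and lie in $\left]-\infty,0\right]$.
The set $Z$ of zeros consists of $0$ and, for each $p\ge1$, exactly $2^{p-1}$
points $\xi_{p,1}<\cdots<\xi_{p,2^{p-1}}$ of $\left]-p-1,-p\right[$. The
poles are the points $\xi-l$ with $\xi\in Z$, $l=1,2,\ldots$. The numbers
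$\rho_\xi=1/f'(\xi)$, $\xi\in Z$, are positive, and
\begin{align}
F(z)&=\sum_{\xi\in Z}\frac{\rho_\xi}{z+1-\xi},\label{eq:F}\\
f(z)&=z\sum_{l=1}^\infty\sum_{\xi\in Z}
\frac{\rho_\xi}{(l-\xi)(z+l-\xi)}.\label{eq:f}
\end{align}
Finally, $d\mu(t)=\mathcal D(t)\,dt$, where $\mathcal D$ is the increasing
convex function
\begin{equation}\label{eq:D}
\mathcal D(t)=\sum_{\xi\in Z}\rho_\xi t^{-\xi},\quad 0<t<1.
\end{equation}
\end{thm}

The proof in \cite{bd2} obtains $\mu$ and (\ref{eq:fe}) from the theorem of
\cite{bd1} and a fixed point theorem. It then approximates $\mu$ by the
measures which arise when $T$ is iterated from the point mass at $0$. Their
form is found by an induction, which starts from the Digamma function and
uses a theorem on reciprocals of Stieltjes transforms. The limit is handled
by vague convergence and Landau's theorem, and a second induction counts the
interlacing zeros and poles. Later Berg and Dur\'an \cite{bd3} extended
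(\ref{eq:iterate}) to the complex plane, and Berg and Beygmohammadi \cite{bb}
derived the convergence of the iterates of $T$ from Banach's fixed point
theorem. Neither paper reproves Theorem \ref{thm:main}, and we know of no
other proof.

The proof below uses neither these results nor any approximation of measures.
It needs only basic properties of concave and rational functions, termwise
integration and the identity theorem. In Section 2 we construct a concave
solution $g$ of $g(x)=\psi(g(x+1))$. In Section 3 we substitute $w=g(x+n)$ in
the partial fraction decomposition of $1/\psi^{\circ n}(w)$. The resulting
finite identity (\ref{eq:finite}) already contains the exact numbers $\xi$
and $\rho_\xi$, so no moving zeros or residues have to be controlled as
$n\to\infty$. Theorem \ref{thm:BM}, which is not needed for this, is proved
in Section 4.

Some ingredients are known. The sequence $(\lambda_n)$ below, the relation
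between the zeros of $f$ and those of $\psi^{\circ n}$, and the chain rule
formula for $f'$ appear in \cite[Section 3]{bd2}. There the last two serve to
compute $\xi$ and $\rho_\xi$ after the main theorem has been established. The
construction of $g$ is L\'evy's algorithm for Abel's functional equation,
written for the inverse function, cf.\ \cite{kcg},\cite{sz}. Partial
fractions like (\ref{eq:pf}) are familiar from the monotone convolution of
atomic measures, cf.\ \cite[Section 3]{ha}.

\section{An iteration leading to a concave solution}

Put $\lambda_0=0$ and $\lambda_{n+1}=m_0+\cdots+m_n$. By (\ref{eq:fix}),
\begin{equation}\label{eq:lambda}
\lambda_{n+1}=\lambda_n+m_n=1/m_n,\qquad \psi(\lambda_{n+1})=\lambda_n.
\end{equation}
The sequence $(\lambda_n)$ increases to infinity, since an upper bound $L$
would make all its increments at least $1/L$. Hence $m_n\to0$ and
\begin{equation}\label{eq:q}
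q_n:=m_n/m_{n+1}=1+m_nm_{n+1}\to1.
\end{equation}
The function $\psi$ is an increasing concave bijection of
$\left]0,\infty\right[$ onto $\mathbb R$. By (\ref{eq:lambda}),
$\psi^{\circ n}$ is therefore increasing and concave on
$\left[\lambda_n,\infty\right[$.

\begin{lem}\label{lem:g}
There is a function $g:\mathbb R\to\mathbb R\cup\{\infty\}$ which restricts
to an increasing concave bijection of $\left]-1,\infty\right[$ onto
$\mathbb R$ and satisfies
\begin{equation}\label{eq:g}
g(n)=\lambda_n,\qquad g(x)=\psi^{\circ n}(g(x+n)),\qquad
x\in\mathbb R,\ n=0,1,\ldots.
\end{equation}
\end{lem}

\begin{proof}
The functions
$$
g_n(x)=\psi^{\circ n}(\lambda_n+m_nx),\quad x\ge0,
$$
are increasing and concave, with $g_n(0)=0$ and $g_n(1)=1$. The concave
function $\psi(\lambda_{n+1}+m_{n+1}x)$ meets the line $\lambda_n+m_nx$ at
$x=0$ and $x=1$, so it lies above the line on $[0,1]$ and below it on
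$\left[1,\infty\right[$. Applying $\psi^{\circ n}$ gives
$g_n\le g_{n+1}\le1$ on the first interval and $g_n\ge g_{n+1}\ge1$ on the
second. Thus $g_n$ converges on $\left[0,\infty\right[$ to a non-decreasing
concave function $g$ with $g(0)=0$, $g(1)=1$.

We have $\psi(g_n(x+1))=g_{n+1}(q_nx)$, and by monotonicity and concavity
this number lies between $g_{n+1}(x)$ and $q_ng_{n+1}(x)$. So (\ref{eq:q})
yields $g(x)=\psi(g(x+1))$ for $x\ge0$. We use this equation to define $g(x)$
successively for $x<0$. Then (\ref{eq:g}) holds, the first part because
$\psi$ is injective on $\left]0,\infty\right[$.

On $\left]0,\infty\right[$ the function $g$ is concave and tends to infinity,
so it is continuous and strictly increasing. As $g(0+)=\psi(g(1))=0$, it maps
$\left]0,\infty\right[$ onto itself. Composition with $\psi$ now gives the
assertion about $\left]-1,\infty\right[$.
\end{proof}

\section{Partial fractions for the iterates of $\psi$}

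We write $g'$ for the {\it right} derivative of $g$. By concavity it exists
on $\left]-1,\infty\right[$, where it is positive and non-increasing. In this
section $Z$ denotes the set of real zeros of $g$, and $\rho_\xi=1/g'(\xi)$.
This will agree with the notation of Theorem \ref{thm:main} once we know that
$g=f$ on $\mathbb R$.

\begin{lem}\label{lem:finite}
The set $Z$ consists of $0$ and of exactly $2^{p-1}$ points in each interval
$\left]-p-1,-p\right[$, $p\ge1$. The numbers $\rho_\xi$ exist and are
positive, and for $x>0$, $n\ge0$,
\begin{equation}\label{eq:finite}
\frac1{g(x)}=\sum_{\substack{\xi\in Z\\ \xi>-n-1}}\rho_\xi K_n(x,\xi),
\quad\text{where}\quad K_n(x,\xi)=\frac{g'(\xi+n)}{g(x+n)-g(\xi+n)}>0.
\end{equation}
\end{lem}

\begin{proof}
Every real number has two distinct real preimages under $\psi$. Hence the
rational function $\psi^{\circ n}$, of degree $2^n$, has $2^n$ distinct real
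zeros $\alpha$. At each of them $(\psi^{\circ n})'(\alpha)>0$, because
$\psi'(w)=1+1/w^2$. Since $\psi^{\circ n}(\infty)=\infty$, we get
\begin{equation}\label{eq:pf}
\frac1{\psi^{\circ n}(w)}=\sum_\alpha
\frac1{(\psi^{\circ n})'(\alpha)\,(w-\alpha)}.
\end{equation}

By Lemma \ref{lem:g}, the map $\xi\mapsto\alpha=g(\xi+n)$ is a bijection of
$Z\cap\left]-n-1,\infty\right[$ onto the set of these $2^n$ zeros. So $0$ is
the only point of $Z$ in $\left]-1,\infty\right[$, and there are
$2^p-2^{p-1}=2^{p-1}$ points in $\left]-p-1,-p\right]$. The endpoint is not
among them, as $g(-p)=\psi^{\circ p}(0)=\infty$. The chain rule applied to
(\ref{eq:g}) gives
$$
g'(\xi)=(\psi^{\circ n})'(\alpha)\,g'(\xi+n)>0,
$$
and (\ref{eq:pf}) with $w=g(x+n)$ becomes (\ref{eq:finite}).
\end{proof}

\begin{lem}\label{lem:limit}
For $x>0$ we have
$$
\frac1{g(x)}=\sum_{\xi\in Z}\frac{\rho_\xi}{x-\xi}.
$$
\end{lem}

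\begin{proof}
By (\ref{eq:g}), $g'(y)/g'(y+1)=1+1/g(y+1)^2\to1$ as $y\to\infty$. Since $g'$
is monotone, it follows that $g'(y)/g'(y+c)\to1$ for every fixed $c>0$. For
$\xi\in Z$ and $\xi>-n-1$, concavity gives
$$
1\le(x-\xi)K_n(x,\xi)\le\frac{g'(\xi+n)}{g'(x+n)},
$$
and therefore $K_n(x,\xi)\to1/(x-\xi)$ as $n\to\infty$.

It remains to bound the tail of the sum (\ref{eq:finite}). Let $0<M\le n$.
The slope of a chord of $g$ starting at $\xi+n$ does not increase when its
right endpoint moves to the right. For $-n-1<\xi\le-M$ this shows that
$$
K_n(x,\xi)\le\frac{x+M-\xi}{x-\xi}\,K_n(x+M,\xi)\le2K_n(x+M,\xi).
$$
Using (\ref{eq:finite}) both at $x$ and at $x+M$, we obtain
$$
0\le\frac1{g(x)}-\sum_{\substack{\xi\in Z\\ \xi>-M}}\rho_\xi K_n(x,\xi)
\le\frac2{g(x+M)}.
$$
The sum runs over a finite set independent of $n$. Let $n\to\infty$, and then
$M\to\infty$.
\end{proof}

\begin{proof}[Proof of Theorems \ref{thm:ext} and \ref{thm:main}]
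We use the following observation twice. If $c_j>0$, $0\le\eta_j\to\infty$,
and $\sum_jc_j/(z+\eta_j)$ converges at $z=1$, then the series defines a
meromorphic function in $\mathbb C$, whose poles are simple and are exactly
the points $-\eta_j$. Indeed, $|z+\eta_j|\ge(1+\eta_j)/2$ as soon as
$\eta_j\ge2|z|+1$, and positive residues cannot cancel.

In particular, by Lemmas \ref{lem:finite} and \ref{lem:limit},
$$
G(z)=\sum_{\xi\in Z}\frac{\rho_\xi}{z-\xi}
$$
is meromorphic, and $G=1/g$ on $\left]0,\infty\right[$. Define $\mathcal D$
by (\ref{eq:D}). Termwise integration gives
$$
\int_0^1t^z\mathcal D(t)\,dt=G(z+1),\quad\Re z>-1.
$$
For $z=n$ the value is $1/\lambda_{n+1}=m_n$. Hence $\mu$ exists, it equals
$\mathcal D(t)\,dt$, and $F(z)=G(z+1)$, which is (\ref{eq:F}). Each exponent
$-\xi$ is either $0$ or greater than $1$, so $\mathcal D$ is increasing and
convex; being also integrable, it is finite on $\left]0,1\right[$. From
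$\mathcal D\ge\rho_0>0$ we get $\int_0^1t^{-1}\,d\mu(t)=\infty$.

For $x>0$, expansion of $1/(1-t)$ in (\ref{eq:transforms}) gives
\begin{equation}\label{eq:telescope}
f(x)=\sum_{l=1}^\infty\bigl(G(l)-G(x+l)\bigr).
\end{equation}
Inserting the series for $G$, we obtain (\ref{eq:f}) for $z=x$. By the
observation, applied to the series for $f(z)/z$, and by the identity theorem,
(\ref{eq:f}) is a meromorphic continuation of $f$. Its poles are simple and
are exactly the points $\xi-l$ with $\xi\in Z$, $l\ge1$.

The series (\ref{eq:telescope}) also telescopes, because
$G(y)=g(y)-g(y-1)$ for $y\ge1$ by (\ref{eq:g}). Its $N$-th partial sum is
$g(x)-\bigl(g(x+N)-g(N)\bigr)$, and by concavity
$$
0\le g(x+N)-g(N)\le x\bigl(g(N)-g(N-1)\bigr)=xm_{N-1}\to0.
$$
Thus $f=g$ on $\left]0,\infty\right[$. By the identity theorem, $fG=1$ and
$f(z)=\psi(f(z+1))$ hold in $\mathbb C$, and this is (\ref{eq:fe}). Finally,
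$f=1/G$ shows that the zeros of $f$ are the poles of $G$, that is, the points
$\xi\in Z$, and that they are simple with $f'(\xi)=1/\rho_\xi>0$. Their
number and position were found in Lemma \ref{lem:finite}.
\end{proof}

\section{The characterization of Bohr--Mollerup type}

As in \cite{bd2}, we start from the convexity inequalities used for the Gamma
function, cf.\ \cite{ar}. Applying them at two different points makes it
unnecessary to estimate the derivative of $\psi^{\circ n}$ or the growth of
$\lambda_n$.

\begin{proof}[Proof of Theorem \ref{thm:BM}]
On $\left]0,\infty\right[$ the function $f=g$ is positive and concave, hence
log-concave, and it satisfies the other two conditions by (\ref{eq:g}).

Conversely, let $u$ satisfy the three conditions. Then $u(n)=\lambda_n$ for
$n\ge1$. Put
$$
d_n=\log(\lambda_{n+1}/\lambda_n)=-\log(1-m_n^2),\qquad
\theta_n=d_n/d_{n-1}.
$$
For $n\ge2$ we have $0<\theta_n<1$, and $\theta_n\to1$ by (\ref{eq:q}). The
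concavity of $\log u$ gives
$$
\lambda_ne^{sd_n}\le u(n+s)\le\lambda_ne^{sd_{n-1}},\quad 0<s\le1.
$$
Using this at $\theta_ns$ and at $s$, we find
$\lambda_n\le u(n+\theta_ns)\le\lambda_ne^{sd_n}\le u(n+s)$. Since
$\psi^{\circ n}$ is increasing on $\left[\lambda_n,\infty\right[$, it follows
that
$$
u(\theta_ns)\le\psi^{\circ n}\bigl(\lambda_ne^{sd_n}\bigr)\le u(s).
$$
The middle term is the expression in (\ref{eq:iterate}). It does not depend
on $u$, and it tends to $u(s)$ because the log-concave function $u$ is
continuous. So $u=f$ on $\left]0,1\right]$ and (\ref{eq:iterate}) holds. The
functional equation and the injectivity of $\psi$ on
$\left]0,\infty\right[$ then give $u=f$ on $\left]0,\infty\right[$. The
statement about $F$ follows by the substitution $F(s)=1/u(s+1)$.
\end{proof}

\end{document}
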